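\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Short intervals containing primes in progressions]{Short intervals containing primes in arithmetic progressions and cancellation between characters.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\ep>0$ and assume the Generalized Riemann Hypothesis, a proof of which has recently been announced. For every large $q$, we show that $[e^x,e^{x+\ep}]$ contains a prime in each reduced class modulo $q$ once $e^{(x+\ep)/2}-e^{x/2}\ge0.904\,\phi(q)\log q$. We also show that the least prime in each class is at most $0.806(\phi(q)\log q)^2$; the previous constant was $0.8887$. The proof detects cancellation in the sum over the zeros of all the $L$-functions modulo $q$. Using only the zero-free half-plane $\Re s>7/8$, we show that $x\ge\frac{11}5\log q+O_\ep(1)$ suffices.
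\end{abstract}
\maketitle

\section{Introduction.}
Let $q\ge3$, let $(a,q)=1$ and fix $\ep>0$. We ask how large $x$ must be for $[e^x,e^{x+\ep}]$ to contain a prime $p\equiv a\pmod q$. Kadiri \cite{Kad} proved that $x\ge\alpha\log^2q$ is enough when $q$ is non-exceptional, with explicit values of $\alpha$. She attached a weight to the primes and applied an explicit formula.

Much more is now known about the zeros. By \cite{O1}, no Dirichlet $L$-function vanishes in $\Re s>7/8$. A proof of the Riemann Hypothesis for Dedekind zeta functions has since been announced \cite{O2}. For cyclotomic fields this is the Generalized Riemann Hypothesis (GRH) for Dirichlet $L$-functions. The bounds to improve are therefore those that were known under GRH.

Put $Y=e^{x+\ep}\ge q$. Let $f$ be a fixed real Lipschitz function of compact support, and suppose that $F(t)=\int f(u)e^{itu}du\ll(1+t^2)^{-1}$. Under GRH, the explicit formula and orthogonality give
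\begin{equation}\label{basic}
\phi(q)\sum_{p\equiv a\,(q)}\frac{\log p}{\sqrt p}f\Big(\log\frac pY\Big)=\sqrt Y\int f(u)e^{u/2}du-\Sigma(a,q)+O(\phi(q)),
\end{equation}
where, with $\frac12+i\gamma$ running over the non-trivial zeros of $L(s,\chi)$,
\[
\Sigma(a,q)=\sum_{\chi\bmod q}\overline\chi(a)\sum_\gamma Y^{i\gamma}F(\gamma).
\]
The triangle inequality yields
\begin{equation}\label{trivial}
|\Sigma(a,q)|\le(1+o(1))\frac{\phi(q)\log q}{2\pi}\int|F(t)|\,dt .
\end{equation}
Earlier work under GRH bounds the zeros one at a time in this way. Dudek, Greni\'e and Molteni \cite{DGM} gave explicit intervals containing primes; see also \cite{DL}. For the least prime $P(a,q)$ in the progression, Lamzouri, Li and Soundararajan \cite{LLS} proved $P(a,q)\le(\phi(q)\log q)^2$ for $q>3$. Carneiro, Milinovich, Quesada-Herrera and Ramos \cite{CMQR} gained a factor $0.8887$ for large $q$, by optimizing $f$ together with the Brun--Titchmarsh inequality as in \cite{CMS}.

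We prove that \eqref{trivial} is not sharp when $Y$ is near $q^2$: its right side can be multiplied by $31/32$, for every $f$ and every large $q$. This leads to our main result.

\begin{theorem}\label{mainthm}
Assume GRH. For every $\ep>0$ there is $q_0(\ep)$ such that, if $q\ge q_0(\ep)$, $(a,q)=1$ and
\[
e^{(x+\ep)/2}-e^{x/2}\ge0.904\,\phi(q)\log q,
\]
then $[e^x,e^{x+\ep}]$ contains a prime $p\equiv a\pmod q$. Moreover, for all large $q$ and all $(a,q)=1$,
\[
P(a,q)\le0.806\,(\phi(q)\log q)^2 .
\]
\end{theorem}

The constant that corresponds to $0.904$ in \cite{DGM} is $2$. For $P(a,q)$, our weight gives $0.888$ with \eqref{trivial} and the usual Brun--Titchmarsh constant $4$. Iwaniec's constant $16/5$ \cite{I2} lowers this to $0.858$, and the cancellation in $\Sigma(a,q)$ brings it to $0.806$.

To find the cancellation, we construct a function $D(s,\chi)$ that correlates with the constant $1$ at the zeros, while $D$ and $D^2$ do not correlate with $\overline\chi(a)Y^{i\gamma}$. We may then insert the factor $(1-D)^2$ into $\Sigma(a,q)$ before taking absolute values. The function $D$ contains the root number, like the second mollifier of Michel and VanderKam \cite{MV}. Its mean over the zeros is computed along the lines of \cite{CGG,GGOS}, and the bilinear estimate that we need comes from \cite{I2}.

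We have not checked the proof in \cite{O2}, which is why GRH is displayed as a hypothesis. Our second result is weaker, but does not depend on \cite{O2}.

\begin{theorem}\label{second}
For every $\ep>0$ there is $C(\ep)$ such that, if $q\ge3$, $(a,q)=1$ and $x\ge\frac{11}5\log q+C(\ep)$, then $[e^x,e^{x+\ep}]$ contains a prime $p\equiv a\pmod q$. In particular $P(a,q)\ll q^{11/5}$.
\end{theorem}

Xylouris \cite{Xyl} had the exponent $5$. The half-plane \cite{O1} and the density theorem of Chen, Gupta and Li \cite{CGL} give any exponent above $7/3$. For powers of a fixed prime, $2.1115$ is known \cite{BS}.

We do not reach $P(a,q)=o((\phi(q)\log q)^2)$, still less the conjectured exponent $1+o(1)$. Unlike \cite{Kad}, we also do not compute the thresholds.

\section{Preliminary lemmas.}
We write $e(y)=e^{2\pi iy}$. A star restricts a sum to the $\phi^*(r)$ primitive characters modulo $r$, and $\tau(\chi)$ is the Gauss sum. If $\phi^*(r)\neq0$, then $\phi^*(r)=r^{1-o(1)}$.

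\subsection{An explicit formula.}
Let $\Phi$ be entire and rapidly decreasing in vertical strips. Set
\[
\check\Phi(y)=\frac1{2\pi}\int\Phi(\tfrac12+it)y^{-it}dt.
\]
This function and its derivatives decay faster than any power of $y$ at $0$ and $\infty$. For $\chi$ primitive modulo $r>1$, the explicit formula (see \cite[\S5.5]{IK}) is
\begin{equation}\label{explicit}
\begin{split}
\sum_\varrho\Phi(\varrho)={}&\frac1{2\pi}\int\Phi(\tfrac12+it)\big(\log r+g_{\chi(-1)}(t)\big)dt\\
&-\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\chi(n)\check\Phi(n)+\overline\chi(n)\check\Phi(1/n)\big).
\end{split}
\end{equation}
Here $g_{\pm1}(t)\ll\log(|t|+2)$ are two fixed functions. There are $O(\log(r(|t|+2)))$ zeros with $|\gamma-t|\le1$.

The functional equation is $L(s,\chi)=\X(s,\chi)L(1-s,\overline\chi)$, where
\[
\X(s,\chi)=\tau(\chi)r^{-s}\sum_\pm\chi(\pm1)\omega_\pm(s),\qquad
\omega_\pm(s)=(2\pi)^{s-1}\Gamma(1-s)e^{\mp\pi i(1-s)/2}.
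\]
We have $|\X(s,\chi)|=1$ on the critical line.

\subsection{Averages over primitive characters.}
\begin{lemma}
Let $(mn,r)=1$, and let $\sum^\flat$ run over the factorizations $r=dv$ with $(d,v)=1$ and $v$ squarefree. Then
\begin{gather}
\Big|\sums_\chi\chi(m)\overline\chi(n)\Big|\le|m-n|\quad(m\ne n),\label{orth}\\
\sums_\chi\tau(\chi)\overline\chi(n)=\sideset{}{^\flat}\sum\phi(d)\,e\Big(\frac{n\overline v}d\Big)\ll r^{1+o(1)},\label{gauss1}\\
\sums_\chi\tau(\chi)^2\overline\chi(n)\ll r^{3/2+o(1)},\label{gauss2}\\
\sideset{}{^\flat}\sum\frac{\mu(v)\phi(d)}{\phi(v)}=\phi^*(r)\frac r{\phi(r)}.\label{mult}
\end{gather}
\end{lemma}
\begin{proof}
We have $\sum^*\chi(m)\overline\chi(n)=\sum_{d\mid(r,m-n)}\phi(d)\mu(r/d)$, which gives \eqref{orth}. The sum of $e(b/r)$ over reduced $b\bmod r$ with $b\equiv n\pmod d$ is $\mu(v)e(n\overline v/d)$ if $(d,v)=1$, and zero otherwise. This gives \eqref{gauss1}. For \eqref{gauss2}, write $\tau(\chi)^2=\sum_c\chi(c)S(1,c;r)$ and use Weil's bound for Kloosterman sums. The identity \eqref{mult} is checked on prime powers.
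\end{proof}

\subsection{A bilinear estimate.}
The next two lemmas are essentially in \cite{I2}. We prove them in the forms that we need.

\begin{lemma}\label{bilinear}
Let $(b,d)=1$, $|c(h,m)|\le1$ and $H,M,N\ge1$. For every $\eta>0$,
\begin{multline*}
\sum_{\substack{n\le N\\(n,d)=1}}\Big|\sum_{h\le H}\sum_{\substack{m\le M\\(m,d)=1}}c(h,m)e\Big(\frac{bh\overline{mn}}d\Big)\Big|\\
\ll_\eta(dHM)^\eta\big(N\sqrt{HM}+HMNd^{-1/2}+HMN^{1/2}d^{1/4}\big).
\end{multline*}
\end{lemma}
\begin{proof}
Apply the Cauchy--Schwarz inequality in $n$ and expand the square. Each integer $j$ with $|j|\le HM$ has $O((HM)^{1+\eta})$ representations as $h_1m_2-h_2m_1$. The corresponding sum over $n$ is at most $N$ if $j=0$. Otherwise, completion and Weil's bound show that it is $O(d^\eta(j,d)(N/d+\sqrt d))$. Finally, $\sum_{0<j\le J}(j,d)\ll Jd^\eta$.
\end{proof}

\subsection{The Brun--Titchmarsh inequality.}
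\begin{lemma}\label{BT}
Let $w\ge0$ be Riemann integrable with compact support in $(0,\infty)$. If $Y=q^{2+o(1)}$, then
\[
\sum_{p\equiv a\,(q)}w(p/Y)\log p\le\frac Y{\phi(q)}\Big(\frac{16}5\int w+o(1)\Big).
\]
\end{lemma}
\begin{proof}
We may take $w$ smooth. For $(d,q)=1$, Poisson summation gives
\[
\sum_{\substack{n\equiv a\,(q)\\ d\mid n}}w(n/Y)=\frac Y{qd}\int w+r_d,\qquad
r_d=\frac Y{qd}\sum_{h\ne0}e\Big(\frac{ah\overline d}q\Big)\int w(y)e\Big(\frac{-hYy}{qd}\Big)dy .
\]
Put $M_0=q^{1/4-\eta}$ and $N_0=q^{1-\eta}$. Iwaniec's form of the linear sieve \cite{I1} bounds the sum of $w(p/Y)$ by
\[
\frac{(2+\eta)Y}{\phi(q)\log(M_0N_0)}\int w
\]
plus $O_\eta(1)$ sums $\sum_{m\le M_0}\sum_{n\le N_0}\alpha_m\beta_nr_{mn}$. The coefficients are bounded by $1$ and supported on integers coprime to $q$.

Take dyadic ranges $m\asymp M$, $n\asymp N$, $|h|\asymp H$. Only $H\le MNq^{-1+o(1)}$ matters, and the substitution $y=nu$ separates $n$ from $h$ and $m$ in the integral. By Lemma \ref{bilinear}, these ranges contribute
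\[
\ll Yq^{-1+o(1)}\big(\sqrt{H/M}+Hq^{-1/2}+Hq^{1/4}N^{-1/2}\big)\ll Yq^{-1-\eta/2+o(1)}.
\]
Multiply by $\log Y$ and let $\eta\to0$.
\end{proof}

\section{Main lemma.}
\begin{lemma}\label{mainlem}
Assume GRH. Let $F$ be continuous with $F(t)\ll(1+t^2)^{-1}$, and let $Y=q^{2+o(1)}$. Then, uniformly in $(a,q)=1$,
\[
|\Sigma(a,q)|\le\frac{\phi(q)\log q}{2\pi}\Big(\frac{31}{32}\int|F(t)|\,dt+o(1)\Big).
\]
\end{lemma}

We first reduce to the weights
\[
W(s)=\sin^2(\pi s)\exp\big(A(s-\tfrac12-it_0)^2\big)\qquad(A>0,\ t_0\in\mathbb R).
\]
They are positive on the critical line, and they cancel the poles of $\X$ and $\X^2$. Truncate $F$, convolve $F(t)/\cosh^2(\pi t)$ with a narrow Gaussian, and pass to a Riemann sum. For any $\eta>0$ this gives a finite combination $\sum c_jW_j(\frac12+it)$ that differs from $F(t)$ by at most $\eta(1+|t|)^{-3/2}$ and has $\sum|c_j|\int W_j\le\int|F|+\eta$. The difference contributes $O(\eta\phi(q)\log q)$ to $\Sigma(a,q)$, so it is enough to treat one $W$.

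Let $\sigma_0(q)$ be the number of divisors of $q$. Only $o(\phi(q))$ characters have conductor below $q/(\sigma_0(q)\log q)$, and we bound their contribution trivially. It remains to consider one conductor $r=q^{1-o(1)}$ with $\phi^*(r)\ne0$. Put
\[
w_0=\check W(1),\qquad
\av{\Psi}=\frac1{\phi^*(r)w_0\log r}\sums_\chi\sum_\varrho W(\varrho)\Psi(\varrho,\chi),\qquad
E(s,\chi)=\overline\chi(a)Y^{s-1/2}.
\]
By \eqref{explicit}, $\av1=1+o(1)$. We must show that $|\av E|\le\frac{31}{32}+o(1)$.

Fix a small $\eta>0$ and put $\kappa=\frac14-2\eta$. For positive integers $h,m$ with
\[
(h,m)=(hm,r)=1,\qquad hr^\eta\le m\le r^{1/4-\eta},
\]
define
\[
c(h,m)=-\frac{\mu(m)m}{\Delta\,\phi(m)},\qquad\text{where }\Delta=\frac{\phi(r)}r\log r.
\]
Put $c(h,m)=0$ for all other pairs, and let
\[
D(s,\chi)=\X(s,\chi)\sum_{h,m}c(h,m)\frac{\overline\chi(h)\chi(m)}{h^{1-s}m^s}.
\]
We have $E=E(1-D)^2+2ED-ED^2$, and $|E|=1$ at the zeros. Hence
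\begin{equation}\label{key}
|\av E|\le\av1-2\Re A_1+A_2+2|A_3|+|A_4|,
\end{equation}
where
\[
A_1=\av D,\qquad A_2=\av{|D|^2},\qquad A_3=\av{ED},\qquad A_4=\av{ED^2}.
\]
We shall prove that $A_1$ and $A_2$ are $\kappa^2/2+o(1)$, and that $A_3$ and $A_4$ are $o(1)$. Then \eqref{key} gives $|\av E|\le1-\kappa^2/2+o(1)$, and the lemma follows on letting $\eta\to0$.

By M\"obius inversion, uniformly for $y\ge1$ and $k\le r^2$, the two sums
\begin{equation}\label{harmonic}
\sum_{\substack{h\le y\\(h,k)=1}}\frac1h,\qquad\sum_{\substack{m\le y\\(m,k)=1}}\frac{\mu^2(m)}{\phi(m)}
\end{equation}
equal $\frac{\phi(k)}k\log y+O((\log\log r)^2)$. Also $r/\phi(r)\ll\log\log r$. Summing first over $h$, we find that
\begin{equation}\label{S}
S:=\sum_{h,m}\frac{c(h,m)^2}{hm}=\frac{\kappa^2}2+o(1).
\end{equation}
Finally, let $V_\pm$ be the transform $\check\Phi$ of $\Phi=W\omega_\pm$. The transform of $WD$ is then
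\begin{equation}\label{transform}
\frac{\tau(\chi)}{\sqrt r}\sum_\pm\sum_{h,m}\frac{c(h,m)}{\sqrt{hm}}\chi(\pm m\overline h)V_\pm\Big(\frac{yrm}h\Big).
\end{equation}

\subsection{Study of $A_1$.}
Apply \eqref{explicit} to $WD$ and sum over $\chi$. By \eqref{gauss1}, the integral contributes $\ll r^{1/2+o(1)}\sum(hm)^{-1/2}\ll r^{3/4+o(1)}$. The terms with $\chi(n)$ are negligible, by the decay of $V_\pm$. The terms with $\overline\chi(n)$ give
\begin{equation}\label{A1}
-\sideset{}{^\flat}\sum\frac{\phi(d)}{\sqrt r}\sum_\pm\sum_{h,m}\frac{c(h,m)}{\sqrt{hm}}\sum_{(n,r)=1}\frac{\Lambda(n)}{\sqrt n}V_\pm\Big(\frac{rm}{nh}\Big)e\Big(\pm\frac{nh\overline{mv}}d\Big).
\end{equation}
By reciprocity, the exponential equals $e(\mp nh\overline d/(mv))\,e(\pm nh/(rm))$. Expand the first factor in characters modulo $mv$, noting that $(h\overline d,mv)=1$. Under GRH the sum over $n$ is
\[
\frac{\mu(mv)}{\phi(mv)}\sqrt{\frac{rm}h}\,I_\pm+O\big(r^{o(1)}\sqrt{mv}\big),\qquad
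I_\pm=\int_0^\infty V_\pm(1/y)e(\pm y)\frac{dy}{\sqrt y}.
\]
The errors contribute $\ll r^{1/2+o(1)}\sum_{h,m\le r^{1/4}}h^{-1/2}\ll r^{7/8+o(1)}$ to \eqref{A1}.

For $0<\Re s<1$, the Mellin transform of $e(\pm y)$ is $(2\pi)^{-s}\Gamma(s)e^{\pm\pi is/2}$, and
\[
\sum_\pm\omega_\pm(s)(2\pi)^{-s}\Gamma(s)e^{\pm\pi is/2}=\frac{\cos\pi(s-\frac12)}{\sin\pi s}=1.
\]
Therefore $I_++I_-=w_0$. By \eqref{mult}, the main term of \eqref{A1} is
\[
-\phi^*(r)w_0\frac r{\phi(r)}\sum_{h,m}\frac{c(h,m)\mu(m)}{h\phi(m)}=\phi^*(r)w_0S\log r .
\]
Thus $A_1=\kappa^2/2+o(1)$.

\subsection{Study of $A_2$.}
On the critical line, $|D|^2$ is the restriction of the entire function
\[
\sum\frac{c(h_1,m_1)c(h_2,m_2)}{\sqrt{h_1m_1h_2m_2}}\chi(m_1h_2)\overline\chi(m_2h_1)\Big(\frac{m_2h_1}{m_1h_2}\Big)^{s-1/2}.
\]
Multiply by $W$, apply \eqref{explicit} and sum over $\chi$. The two sums over $n$ are complex conjugates, so we consider the one with $\chi(n)$. We have $m_2h_1\le r^{1/2-2\eta}$, and the decay of $\check W$ restricts $nm_1h_2$ to be at most $r^{1/2-2\eta+o(1)}$. By \eqref{orth}, the terms with $nm_1h_2\ne m_2h_1$ contribute $O(r^{1-4\eta+o(1)})$. The same holds for the off-diagonal terms of the integral.

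The fractions $m_i/h_i$ are reduced, so the diagonal of the integral contributes $S+o(1)$ to $A_2$. We obtain
\[
A_2=S-\frac2{\log r}\sum_{nm_1h_2=m_2h_1}\frac{\Lambda(n)}n\,\frac{c(h_1,m_1)c(h_2,m_2)}{m_1h_2}+o(1).
\]
Proper prime powers $n$ contribute $O((\log\log r)^{O(1)})$ to the last sum. For $n=p$ there are two kinds of solutions:
\[
(h_1,m_1;h_2,m_2)=(ph,m;h,m)\qquad\text{and}\qquad(h_1,m_1;h_2,m_2)=(h,m;h,pm).
\]
Their summands are $\pm(1+O(1/p))\frac{\log p}p\frac{c(h,m)^2}{hm}$, with the plus sign for the first kind and the minus sign for the second. Removing the coprimality conditions that involve $p$ costs $O((\log\log r)^{O(1)})$.

Write $h=r^u$, $m=r^{\eta+v}$ and $p=r^t$, with $u,v,t\ge0$. The two kinds occupy the simplices
\[
u+t\le v\le\kappa\qquad\text{and}\qquad u\le v\le\kappa-t,
\]
each of volume $\kappa^3/6$. By \eqref{harmonic} and Mertens' theorem they contribute $\pm(\kappa^3/6+o(1))\log r$, so they cancel. Thus $A_2=\kappa^2/2+o(1)$.

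\subsection{Study of $A_3$.}
The transform of $WED$ is obtained from \eqref{transform} by multiplying by $\overline\chi(a)$ and replacing $y$ with $y/Y$. As for $A_1$, the integral in \eqref{explicit} contributes $O(r^{3/4+o(1)})$. This time the terms with $\overline\chi(n)$ are negligible. By \eqref{gauss1}, those with $\chi(n)$ give
\[
-\sideset{}{^\flat}\sum\frac{\phi(d)}{\sqrt r}\sum_\pm\sum_{\substack{h,m,n\\(n,r)=1}}\frac{c(h,m)\Lambda(n)}{\sqrt{hmn}}V_\pm\Big(\frac{nrm}{Yh}\Big)e\Big(\pm\frac{ah\overline{mnv}}d\Big).
\]
Take dyadic ranges $h\asymp H$, $m\asymp M$, $n\asymp N$. Only $MN=Hr^{1+o(1)}$ matters, and the integral defining $V_\pm$ separates the variables. Lemma \ref{bilinear} bounds these ranges by
\[
r^{o(1)}\big(r\sqrt{H/M}+H\sqrt r+r^{3/4}\sqrt{HM}\big)\ll r^{1-\eta/2+o(1)},
\]
because $Hr^\eta\ll M\ll r^{1/4-\eta}$. Thus $A_3=o(1)$.

\subsection{Study of $A_4$.}
Expand $D^2$ and write $h=h_1h_2$ and $m=m_1m_2$, so that $h\le m\le r^{1/2-2\eta}$. Each term carries the factor $\tau(\chi)^2/r$. By \eqref{gauss2}, each sum over $\chi$ is therefore $O(r^{1/2+o(1)})$. In \eqref{explicit}, the transforms of $W\omega_\pm^2$ and $W\omega_+\omega_-$ are evaluated at $n^{\pm1}r^2m/(Yh)$. This restricts $n$ to $n\le r^{o(1)}m/h$. The total, including the integral, is
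\[
\ll r^{1/2+o(1)}\sum_{h\le m\le r^{1/2-2\eta}}\frac1{\sqrt{hm}}\sqrt{\frac mh}\ll r^{1-2\eta+o(1)}.
\]
Thus $A_4=o(1)$, and Lemma \ref{mainlem} is proved.

\section{Proof of Theorem \ref{mainthm}.}
Suppose that $[e^{-\ep}Y,Y]$ contains no prime $p\equiv a\pmod q$, and that $\sqrt Y\ge\frac12\phi(q)\log q$. Applying \eqref{basic} and \eqref{trivial} to a smooth $f\ge0$ supported in $[-\ep,0]$, we get $\sqrt Y\ll_\ep\phi(q)\log q$. So $Y=q^{2+o(1)}$.

Put $B=16/5$ and $f_+=\max(f,0)$. For any $f$ as in \eqref{basic}, Lemmas \ref{BT} and \ref{mainlem} now give
\begin{equation}\label{variational}
\frac{\sqrt Y}{\phi(q)\log q}\Big(\int f(u)e^{u/2}du-B\int_{u\notin[-\ep,0]}f_+(u)e^{u/2}du\Big)\le\frac{31}{32}\cdot\frac1{2\pi}\int|F|+o(1).
\end{equation}
We use one explicit family of weights, although better ones exist for small $\ep$ (compare \cite{CMS}).

Let $\ell=(\frac\pi2+\vt)\tan\vt$. The function $e^{-\ell}-\frac{22}5\sin\vt$ is decreasing on $[0,0.17]$. It equals $1$ at $\vt=0$ and is negative at $\vt=0.17$. So we may define $\vt\in(0,0.17)$ by
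\begin{equation}\label{theta}
e^{-\ell}-2(B-1)\sin\vt=e^{-\ep/2}.
\end{equation}
Put $b=1/(2\sin\vt)$ and
\[
R(y)=y^{-1/2}\sin\big(\tfrac12(\ell-\log y)\cot\vt\big)\qquad(e^{-\ell}\le y\le e^\ell).
\]
Extend $R$ by the constant $R_0=R(e^{-\ell})$ on $[e^{-\ep/2},e^{-\ell}]$, and by zero elsewhere. Then $R\ge0$ and $R(e^\ell)=0$. Differentiation shows that $R'(y)=-bR(1/y)/y^2$ on $(e^{-\ell},e^\ell)$. Hence, throughout the support of $R$,
\[
R(y)=R_0-b\int_{1/y}^\infty R(z)\,dz.
\]
Taking $y=e^\ell$ and using \eqref{theta}, we get $\int R=R_0(e^{-\ell}-e^{-\ep/2}+1/b)=R_0B/b$. So on the support,
\begin{equation}\label{eigen}
\int R-B\int_{1/y}^\infty R=\frac BbR(y).
\end{equation}

Let $f$ be the convolution of $e^{u/2}R(e^u)$ with itself. It is non-negative, Lipschitz and supported in $[-\ep,2\ell]$, and $F(t)\ll(1+t^2)^{-1}$. By Plancherel's theorem, $\frac1{2\pi}\int|F|=\int R^2$. By \eqref{eigen}, the bracket in \eqref{variational} is
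\[
\Big(\int R\Big)^2-B\iint_{yz>1}R(y)R(z)\,dy\,dz=\frac Bb\int R^2 .
\]
It follows that
\begin{equation}\label{final}
\sqrt Y\le\Big(\frac{155}{1024\sin\vt}+o(1)\Big)\phi(q)\log q.
\end{equation}

For $0<\vt<0.17$ we have
\[
\Big(\frac1\ell+\frac12\Big)\sin\vt=\frac{\cos\vt}{\pi/2+\vt}+\frac{\sin\vt}2\ge\frac2\pi-\frac{4\vt}{\pi^2}-\frac{\vt^2}\pi+0.49\vt\ge\frac2\pi .
\]
Thus $1-e^{-\ell}\le\ell/(1+\ell/2)\le\frac\pi2\sin\vt$, and \eqref{theta} gives $1-e^{-\ep/2}\le(\frac{22}5+\frac\pi2)\sin\vt$. Since $\frac{155}{1024}(\frac{22}5+\frac\pi2)<0.9038$, the first assertion of the theorem follows from \eqref{final}.

For the second, take $\vt=0.1695$. Then $\sin\vt=0.168689\ldots$ and $e^{-\ell}=0.74242\ldots$. The left side of \eqref{theta} is positive, so this equation defines some $\ep>0$. The constant in \eqref{final} is less than $0.8974$, and $0.8974^2<0.806$. \qed

\section{Proof of Theorem \ref{second}.}
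We no longer assume GRH. Put $X=e^x$ and $Q=X^{5/11}$. We may suppose that $q\le Q$ and that $X$ is large in terms of $\ep$. Following Heath-Brown's work on short intervals \cite{HB}, we use Linnik's identity and majorize the few terms that we cannot evaluate.

\subsection{Large values.}
A \emph{polynomial of length $\lambda$} is a sum $A(\chi)=\sum a_n\chi(n)$ over $n=Q^{\lambda+o(1)}$, with $|a_n|\le Q^{o(1)}$. Fix a smooth $V\ge0$, supported in $[\frac12,2]$, with $\sum_{j\in\mathbb Z}V(y/2^j)=1$. We call $A$ \emph{smooth} if $a_n=n^{it}V(n/N)$ with $|t|\le Q^{o(1)}$.

Suppose that $|A(\chi)|\ge Q^{\lambda-\delta-o(1)}$ for $Q^{\rho+o(1)}$ non-principal characters modulo $q$. Then
\begin{align}
\rho&\le2\delta+\max(0,1-\lambda),\label{lv1}\\
\rho&\le\max\big(2\delta,\ \tfrac12-\lambda+4\delta,\ \tfrac43-2\lambda+4\delta\big)&&\text{if }\lambda>\tfrac23,\label{lv2}\\
\rho&\le1-2\lambda+4\delta&&\text{if $A$ is smooth}.\label{lv3}
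\end{align}
The first bound follows from orthogonality. The third follows by Mellin inversion from the fourth moment of $L(\frac12+it,\chi)$ \cite[Theorem 10.1]{Mon}.

For the second we use \cite[Theorem 1.1]{CGL}, which extends work of Guth and Maynard. Let $|a_n|\le1$, $r\le Q$ and $N\ge Q^{2/3}$. That theorem, with $T=Q/r$, shows that $|\sum_{N<n\le2N}a_n\chi(n)|\ge Z$ for at most
\[
Q^{o(1)}\big(N^2Z^{-2}+Q^{1/2}N^3Z^{-4}+Q^{4/3}N^2Z^{-4}+QN^{12/5}Z^{-4}\big)
\]
primitive characters modulo $r$. The last term is a weighted geometric mean of the preceding two. Splitting by conductor and into dyadic ranges gives \eqref{lv2}.

\begin{lemma}\label{rigid}
Let $A_1,\dots,A_k$ have lengths $\lambda_i>0$ with $\sum\lambda_i=\frac{11}5$. Suppose that each is smooth or has $\lambda_i\le\frac12$. Let $\rho>0$, and let $\delta_i\ge0$ satisfy $\sum\delta_i=\rho$. Suppose that $|A_i|\ge Q^{\lambda_i-\delta_i-o(1)}$ for all $i$, on a common set of $Q^{\rho+o(1)}$ non-principal characters. Then either $k=6$ and all $\lambda_i<0.395$, or $k=8$ and all $\lambda_i<0.282$. In both cases all $\lambda_i>\frac15$.
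\end{lemma}
\begin{proof}
Put $v_i=2\delta_i/\rho$, so that $\sum v_i=2$, and note that $\rho\le1$. For a multiset $I$ of indices, let $\lambda_I$ and $v_I$ be the corresponding sums. Let $c_0=\frac32-\frac2{\sqrt3}=0.3452\ldots$. We claim that
\begin{equation}\label{bins}
v_I<1\quad\Longrightarrow\quad\lambda_I\le1-\rho+\rho v_I\quad\text{and}\quad\lambda_I\le c_0+\tfrac23v_I .
\end{equation}
The first inequality is \eqref{lv1} for $\prod_{i\in I}A_i$. Applied to high powers, it shows that every $v_i>0$.

For the second, we may replace $I$ by a multiple and assume that $v=v_I\in[\frac12,1)$. We may also assume that $\lambda_I>\frac23$. Then \eqref{lv2} gives $\lambda_I\le\frac12+\rho(2v-1)$ or $2\lambda_I\le\frac43+\rho(2v-1)$. Eliminating $\rho$ with the first inequality, we get $\lambda_I\le\frac32-\frac1{2v}$ or $\lambda_I\le\frac13+\frac23v$. Either implies the claim.

Call a set $K$ of indices \emph{light} if it is a singleton or if $v_K<\frac12$. A light set satisfies
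\begin{equation}\label{half}
\lambda_K\le\tfrac12(1-\rho)+\rho v_K.
\end{equation}
If $v_K<\frac12$, this is \eqref{bins} for two copies of $K$. Otherwise it follows from \eqref{lv3} or from $\lambda_K\le\frac12$.

There is no partition of the indices into sets $I,J,K$ with $v_I<1$, $v_J<1$ and $K$ light. Indeed, \eqref{bins} and \eqref{half} would give $\frac{11}5\le\frac52(1-\rho)+2\rho$, that is, $\rho\le\frac35$. Then $\lambda_K\le\frac12c_0+\frac23v_K$, by doubling if $v_K<\frac12$ and by \eqref{half} otherwise. Adding, we would get $\frac{11}5\le\frac52c_0+\frac43<2.197$.

Consequently the partial sums of the $v_i$ cannot jump over $1$, and there is a partition $I,J$ with $v_I=v_J=1$. If $i\in I$, $j\in J$ and $v_j<v_i$, then the three sets $(I\setminus\{i\})\cup\{j\}$, $J\setminus\{j\}$ and $\{i\}$ form a forbidden partition. By symmetry, all the $v_i$ equal $2/k$, and $k$ is even.

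If $k\ge10$, then $K=\{i,j\}$ is light and again gives a forbidden partition. If $k\le4$, summing \eqref{half} gives $\frac{11}5\le2$. So $k=6$ or $k=8$. The upper bounds follow from \eqref{bins} applied to two or three copies of $i$. The lower bound follows from these and $\sum\lambda_i=\frac{11}5$.
\end{proof}

\subsection{Linnik's identity.}
Let $z=X^{1/11}=Q^{1/5}$. Put $\Pi(n)=\Lambda(n)/\log n$ for $n\ge z$, and $\Pi(n)=0$ otherwise. Define $\xi$ by
\begin{equation}\label{xi}
\sum_n\frac{\xi(n)}{n^s}=\exp\Big(\sum_n\frac{\Pi(n)}{n^s}\Big)=\zeta(s)\exp\Big(-\sum_{1<n<z}\frac{\Lambda(n)}{n^s\log n}\Big).
\end{equation}
Then $0\le\xi\le1$. Apart from multiples of proper prime powers $\ge z$, the function $\xi$ is the indicator of the integers with no prime factor below $z$.

A \emph{box} is a convolution $g=g_1*\dots*g_k$, where $k\le11$, $g_i(n)=\xi(n)V(n/N_i)$, and each $N_i\ge z/2$ is a power of $2$. Take the logarithm of the first series in \eqref{xi}. For $n\le e^\ep X$, this expresses $\Pi(n)$ as a sum of $O(\log^{11}X)$ boxes with coefficients $(-1)^{k-1}/k$.

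Put $\beta_6=0.18$ and $\beta_8=0.129$. A box is \emph{bad} if $k\in\{6,8\}$ and all $N_i\le X^{\beta_k}$. Otherwise it is \emph{good}. Fix a smooth $w\ge0$, not identically zero, supported in $[1,e^\ep]$.

\begin{lemma}\label{good}
There is $\eta>0$ such that every good box satisfies
\[
\sum_{\chi\ne\chi_0}\Big|\sum_ng(n)\chi(n)w(n/X)\Big|\ll X^{1-\eta}.
\]
\end{lemma}
\begin{proof}
Otherwise the left side is at least $X^{1-o(1)}$ along a sequence of moduli and good boxes, with $\prod N_i\asymp X$. We pass to subsequences whenever convenient. By Mellin inversion and the pigeonhole principle, there are $t$ with $|t|\le X^{o(1)}$ and a set $\W$ of non-principal characters such that
\[
|G(\chi)|\ge X^{1-o(1)}/|\W|\quad(\chi\in\W),\qquad G(\chi)=\prod_i\sum_ng_i(n)\chi(n)n^{it}.
\]
By \cite{O1}, we have $\sum_{n\le y}\Lambda(n)\chi(n)\ll y^{7/8}\log^2(qy)$. Expand $g_1$ by the first exponential in \eqref{xi}, and apply this bound to one of the variables, which is at least $z$. This gives $G(\chi)\ll X^{1+o(1)}z^{-1/8}$. Hence $|\W|=Q^{\rho+o(1)}$ with $\rho>0$.

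Next we factor $G$ using the second expression in \eqref{xi}. Split $\zeta$ into smooth dyadic pieces. Split the sum over $n<z$ into sums $P_j$ over the ranges $e^{j\theta}\le n<e^{(j+1)\theta}$, where $\theta=1/\log\log X$. The exponential is the sum of the products $\prod_j(-P_j)^{m_j}/m_j!$.

Only products with $\sum jm_j\ll\theta^{-1}\log X$ matter. By the usual bound for the partition function, there are $X^{o(1)}$ of them. Each has $O(\log X)$ factors, so its support is determined to within a factor $X^{O(\theta)}=X^{o(1)}$. Grouping the factors greedily, we write it as a bounded multiple of a product of $O(1)$ polynomials of length at most $\frac15$. Their coefficients are bounded by $1$, by comparison with $\zeta=\exp(\log\zeta)$.

Discard the terms whose support misses that of $V(n/N_i)$. Then expand $V(n/N_i)$ as a Fourier series in $\log n$, of period $2\log X$, keeping $X^{o(1)}$ terms. Up to an error $O(1)$, this writes $G$ as a combination, with bounded coefficients, of $X^{o(1)}$ products. Each product consists of $k$ smooth polynomials and $O(1)$ polynomials of length at most $\frac15$.

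On a subset of $\W$ of size $Q^{\rho+o(1)}$, one such product is at least $X^{1-o(1)}Q^{-\rho}$, and each of its factors has constant size up to a factor $2$. Drop the factors of length zero. The others satisfy $|A_i|\ge Q^{\lambda_i-\delta_i-o(1)}$ with $\delta_i\ge0$ and $\sum\delta_i\le\rho$, and we increase $\delta_1$ to get equality.

By Lemma \ref{rigid}, six or eight factors remain, all of length greater than $\frac15$. They are therefore smooth, and there is exactly one for each $g_i$. Since $\frac5{11}\cdot0.395<\beta_6$ and $\frac5{11}\cdot0.282<\beta_8$, the box is bad. This is a contradiction.
\end{proof}

\subsection{The bad boxes.}
The bad boxes have negative coefficients. So $\Pi=\mathcal G-\mathcal B$, where $\mathcal G$ is a combination of good boxes and $\mathcal B\ge0$. In a bad box every variable is less than $z^2$, so $\xi=\Pi$ there. By \eqref{xi} we have $\Pi*\Pi\le2\xi$. Merging the last two variables, we get $\mathcal B\le\mathcal U$, where
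\[
\mathcal U=\sum_{k\in\{6,8\}}\frac2k\sum g_1*\dots*g_{k-1}.
\]
The inner sum is over $N_1,\dots,N_{k-2}\le X^{\beta_k}$ and $N_{k-1}\le8X^{2\beta_k}$. These boxes have five or seven factors, so they are good.

By the prime number theorem and Buchstab's asymptotic formula, each variable has density at most $(1+o(1))/\log z$. Writing $N_i=X^{\alpha_i}$, the first $k-2$ exponents lie, up to $o(1)$, in the simplex
\[
\alpha_i\le\beta_k,\qquad\sum_{i\le k-2}(\beta_k-\alpha_i)\le k\beta_k-1.
\]
For large $X$ it follows that
\[
\sum_n\mathcal U(n)w(n/X)\le\Big(\frac{11^5\,(0.08)^4}{3\cdot4!}+\frac{11^7\,(0.032)^6}{4\cdot6!}+o(1)\Big)\frac{X\int w}{\log X}\le\frac{X\int w}{10\log X}.
\]
We have $\Pi\ge\mathcal G-\mathcal U\ge\Pi-\mathcal U$. By orthogonality and Lemma \ref{good},
\[
\phi(q)\sum_{n\equiv a\,(q)}\Pi(n)w(n/X)\ge\sum_{(n,q)=1}(\Pi-\mathcal U)(n)w(n/X)+O(X^{1-\eta/2})\ge\Big(\frac9{10}+o(1)\Big)\frac{X\int w}{\log X}.
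\]
Proper prime powers contribute $O(qX^{1/2})=O(X^{21/22})$ to the left side. So $[X,e^\ep X]$ contains a prime $p\equiv a\pmod q$. \qed

\end{document}
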